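\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\gt}{\mathfrak g}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\lin}{{\rm lin}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Null Asymptotics and Gravitational Memory\\[4pt]
for Einstein--Maxwell Spacetimes of Finite Energy}
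\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We prove a permanent displacement formula for all solutions of the Einstein--Maxwell (EM) equations with small, regular initial data of finite energy. Bieri, Chen and Yau obtained such a formula for data that agree with Schwarzschild up to $o(r^{-3/2})$. Here the metric may fall off like $o(r^{-1/2})$, and the total displacement may diverge. Theorem \ref{main} shows that after an explicit linear integral of the initial data is subtracted, the displacement converges to the Christodoulou memory of the gravitational and electromagnetic radiation. The spacetimes are constructed in Theorem \ref{exist}. We recover the formula of Bieri, Chen and Yau under a Dini condition on the data, and show that this condition cannot be relaxed to fall-off $O(r^{-1})$. At that rate any smooth magnetic memory occurs, already in vacuum.

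\tableofcontents

\section{Introduction and Main Results}

This paper determines the gravitational wave memory of an EM spacetime from its initial data and from the energy it radiates. The only fall-off assumed is that the energy of the data, and of their scale-invariant derivatives, is finite.

Christodoulou \cite{Chr} discovered that the energy carried by gravitational waves displaces test masses permanently. His derivation rests on the null asymptotics of Christodoulou and Klainerman \cite{CK}. Bieri, Chen and Yau \cite{BCY} added the electromagnetic field, using the spacetimes of Zipser \cite{Z}. The initial metric, second fundamental form and electromagnetic field of these spacetimes satisfy
\begin{equation}\label{saf}
\bar g=\Big(1+\frac{2M}{r}\Big)\delta+o(r^{-3/2}),\qquad k=o(r^{-5/2}),\qquad F=o(r^{-5/2}).
\end{equation}
In the notation recalled below, the theorem of \cite{BCY} is the following system on $S^2$, where the bar denotes the mean value:
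\begin{equation}\label{bcy}
\dv(\Sigma^+-\Sigma^-)=\nabla\Phi,\qquad \triangle\Phi=\cF-\bar\cF .
\end{equation}

Much weaker fall-off has been studied since. In vacuum, Minkowski space is stable for finite energy data by Bieri \cite{B10}, and for still slower fall-off by Shen \cite{Sh} and Luk, Oh and Warnick \cite{LOW}. For the EM equations, the results known to us \cite{Lo,Sp,KL} require a Schwarzschild metric up to $O(r^{-1-\eta})$ with $\eta>0$. Bieri \cite{B18,B20} studied memory for slow fall-off. She found that in the finite energy class the memory can diverge, in both parities, and she described the divergent part through curvature components near null infinity. We compute this part from the initial data, and we determine the finite remainder.

We consider
\[
R_{\mu\nu}=2\Big(F_\mu{}^\rho F_{\nu\rho}-\tfrac14 g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}\Big),\qquad dF=0,\qquad D^\mu F_{\mu\nu}=0 .
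\]
The second fundamental form is $k=-\frac12\mathcal L_n\bar g$, with $n$ the future unit normal, and $E,B$ are the initial electric and magnetic fields.

\begin{Def}\label{data}
A finite energy initial data set of size $\e$ is a smooth solution $(\R^3,\bar g,k,E,B)$ of the EM constraints with $\bar g\to\delta$ at infinity and
\[
\sum_{|\alpha|\le 40}\big\|\jx^{|\alpha|}\pa^\alpha(\pa\bar g,k,E,B)\big\|_{L^2(\R^3)}\le\e .
\]
\end{Def}

This allows $\bar g-\delta=O(r^{-p})$ and $k,E,B=O(r^{-1-p})$ for every $p>\frac12$, as well as the endpoint $p=\frac12$ in the $L^2$ sense. We write $(M,P)$ for the ADM energy and momentum.

We follow the conventions of \cite{CK,BCY}. Thus $u=r-t$ increases towards spatial infinity, and $e_3$ is the incoming null normal of the spheres. The null components $\underline\alpha(W)_{AB}=W(e_A,e_3,e_B,e_3)$ and $\underline\alpha(F)_A=F(e_A,e_3)$ of the Weyl tensor and the electromagnetic field have limits
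\[
A_W(u,\om)=\lim_{r\to\infty}r\,\underline\alpha(W),\qquad A_F(u,\om)=\lim_{r\to\infty}r\,\underline\alpha(F),\qquad \om\in S^2 .
\]
The tensors $\Xi$ and $\Sigma$ are determined by
\begin{equation}\label{XiSigma}
\pa_u\Xi=-\tfrac14A_W,\qquad \lim_{|u|\to\infty}\Xi=0,\qquad \pa_u\Sigma=-\Xi .
\end{equation}
For slow fall-off the rescaled shear $r^2\hat\chi$ need not converge, so we take \eqref{XiSigma} as the definition. It fixes the differences $\Sigma(u_2)-\Sigma(u_1)$, which measure the displacement of test masses. We put $\Sigma^\pm=\lim_{u\to\pm\infty}\Sigma$ when these limits exist.

For a symmetric $3\times3$ matrix, let $\Pi_\om$ denote the trace-free part of its restriction to $\om^\perp$. For a vector, let it denote the projection to $\om^\perp$. With $\pa_\om=\om^i\pa_i$, set
\begin{align}
\cF(\om)&=\int_{-\infty}^{\infty}\Big(|\Xi|^2+\tfrac12|A_F|^2\Big)du,\label{F}\\
\cN(\om)&=\frac1{4\pi}\int_{S^2}\cF(\sigma)\,\frac{\Pi_\om(\sigma\otimes\sigma)}{1-\sigma\cdot\om}\,d\sigma,\label{N}\\
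\cO(u_1,u_2)(\om)&=\frac1{8\pi}\int_{u_1<x\cdot\om<u_2}\Pi_\om\big(\pa_\om^2\bar g+2\pa_\om k\big)\,dx .\label{O}
\end{align}
In the terminology of \cite{BG}, $\cN$ is the null memory, here in the form given in \cite{WW,Th}, and $\cO$ is an ordinary memory.

Our main result, Theorem \ref{main}, states that for all sufficiently small finite energy data
\begin{equation}\label{formula}
\boxed{\ \lim_{\substack{u_1\to-\infty\\ u_2\to+\infty}}\Big(\Sigma(u_2)-\Sigma(u_1)-\cO(u_1,u_2)\Big)=\cN\ }
\end{equation}
uniformly on $S^2$. So the memory is finite exactly when the linear expression $\cO$ converges. The electromagnetic field enters \eqref{formula} only through $\frac12|A_F|^2$, however slowly it decays. Theorem \ref{limits} gives $\int_{S^2}\cF=8\pi M$, so finite energy is the natural range for a formula containing $\cF$.

Theorem \ref{dini} deduces \eqref{bcy} when the trace-free part of $\bar g$, and $k$, decay slightly faster than $r^{-1}$ and $r^{-2}$. No further condition on the electromagnetic field is needed. Theorem \ref{examples} shows that \eqref{bcy} fails at the rates $r^{-1}$ and $r^{-2}$ themselves.

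Two restrictions remain. The data are small, as in the existence theorem behind \cite{BCY}. We also use many more derivatives than \cite{BCY}, so the improvement concerns fall-off and not regularity.

The proof uses the framework of Lindblad and Rodnianski \cite{LR}: the weak null structure, weights in $u$ (related to Alinhac's ghost weight), and a Hardy inequality combined with the gauge condition. The subtraction of a slowly decaying reference solution occurs in LeFloch and Ma \cite{LM}. Coordinates adapted to the Schwarzschild light cones are used in \cite{Li,KL}. Our treatment of sources near the light cone follows Lindblad \cite{Li}, who also proved in vacuum, for faster fall-off, that the radiated energy equals the mass.

The additional difficulty here is that, in wave coordinates, the light cones can drift from the Minkowskian ones by almost $t^{1/2}$. We remove the drift with a gauge source built in advance from the linear solution and its first nonlinear correction. This also removes the logarithmic drift caused by the mass. A single energy estimate then closes, and the memory can be read off from a retarded integral.

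\section{Construction of the Spacetime}

\subsection{Notation and Linear Estimates}

Let $m$ be the Minkowski metric, $\Box=-\pa_t^2+\triangle$ and $x=r\om$. Put
\[
u=r-t,\quad v=r+t,\quad T=1+v,\quad Q=1+|u|,\quad Q_+=1+\max(u,0),\quad \ga=\tfrac1{100}.
\]
Then $\pa_u=\frac12(\pa_r-\pa_t)$ and $\pa_v=\frac12(\pa_r+\pa_t)$. Let $L_\mu=\pa_\mu u$, so that $L^\mu=(1,\om)$. We write $Z$ for the translations, the Lorentz generators and the scaling field. The norm $|\psi|_n=\sum_{|I|\le n}|Z^I\psi|$ is taken on Cartesian components. Implied constants do not depend on $\e$.

The wave zone is $\cW=\{v\ge4,\ |u|\le v/4\}$. Outside it, $Q\approx T$. Inside it, $|\psi|_n$ is equivalent to the same expression formed with $v\pa_v$, $\langle u\rangle\pa_u$ and the rotations. Fix a cutoff $\chi(v,u)=\chi_1(v)\chi_2(u/v)$, equal to $1$ on $\cW$ and supported in $\{v\ge2,\ |u|\le v/3\}$. Set
\[
\ell=\chi L,\qquad \pb_\mu=\pa_\mu-\ell_\mu\pa_u .
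\]
The letter $c$ stands for coefficients with $|c|_n\ls1$ for all $n$. The usual identities for the fields $Z$ give $\pb=T^{-1}\sum cZ$ and
\begin{equation}\label{Z}
|\pa\psi|_n\ls Q^{-1}|\psi|_{n+1},\quad |\pb\psi|_n\ls T^{-1}|\psi|_{n+1},\quad
|Z\psi|\ls T\big(|\pa_v\psi|+r^{-1}|\nabla_{S^2}\psi|\big)+Q|\pa\psi| .
\end{equation}
Substituting $\pa=\ell\pa_u+\pb$ twice, we have for every symmetric tensor $K$
\begin{equation}\label{quasi}
K^{\alpha\beta}\pa_\alpha\pa_\beta=K(\ell,\ell)\,c\,\pa\pa+K\,c\,\pb\pa .
\end{equation}

Let $\e_j$ be the norm in Definition \ref{data} restricted to $2^{j-1}\le\jx\le2^{j+2}$. For $\rho\ge1$ define the envelope
\[
\ka(\rho)=\e\rho^{-1/10}+\sum_{j\ge0}\e_j\min(2^{-j}\rho,\,2^j/\rho)^{1/10},\qquad b(u)=\frac{\ka(Q)^2}{Q}.
\]
Then $\ka(\rho)\to0$ as $\rho\to\infty$, and
\begin{equation}\label{env}
\e\rho^{-1/10}\le\ka(\rho)\ls\e,\qquad
\frac{\ka(\rho)}{\ka(\rho')}\le\max\Big(\frac\rho{\rho'},\frac{\rho'}\rho\Big)^{1/10},\qquad \int_\R b\,du\ls\e^2 .
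\end{equation}
By Sobolev embedding, $|\pa^\alpha(\pa\bar g,k,E,B)|\ls\ka(\jx)\jx^{-3/2-|\alpha|}$ for $|\alpha|\le38$.

\begin{Lem}\label{flat}
Let $f,\beta>0$ be functions that change by a bounded factor on dyadic intervals.

(a) If $\Box\psi=0$, and $\jx^{-1}|\psi|+|\pa\psi|\le f(\jx)$ at $t=0$, then
\[
|\psi|\ls Tf(T)+r^{-1}\int_Q^T\rho f(\rho)\,d\rho .
\]

(b) If $\psi$ has zero Cauchy data and $|\Box\psi|_n\le T^{-2+s}\beta(Q)$ with $0\le s\le1$, then
\[
|\psi|_n\ls T^{-1+s}\log(2T/Q)\int_u^{2T}\beta(1+|u'|)\,du' .
\]
\end{Lem}

\begin{proof}
The mean of a radial function $f$ over the sphere of radius $t$ about $x$ is $(2rt)^{-1}\int_{|u|}^v\rho f\,d\rho$. Kirchhoff's formula then gives (a).

For (b), commute with $Z^I$. At $t=0$ the derivatives of $\psi$ of order $j\ge2$ are combinations of derivatives of $\Box\psi$ of order $j-2$. So the data of $Z^I\psi$ satisfy (a) with $f\approx\rho^{-1+s}\beta$, and their contribution obeys the claimed bound. Since the fundamental solution has a sign, the contribution of the source is bounded by the solution with the radial majorant as source. This is at most a constant times
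\[
r^{-1}\int_{|u|}^v(1+v')^{-1+s}dv'\int_u^v\beta(1+|u'|)\,du' .
\]
Finally, $r^{-1}\int_{|u|}^v(1+v')^{-1+s}dv'\ls T^{-1+s}\log(2T/Q)$.
\end{proof}

\subsection{Reduced Equations}

Write $\gt=\sqrt{|g|}\,g^{-1}=m^{-1}+H$, $F=dA$ and $\phi=(H,A)$, and put $h=H(\ell,\ell)$. We impose
\begin{equation}\label{gauge}
\pa_\mu H^{\mu\nu}=G^\nu,\qquad \gt^{\alpha\beta}\pa_\alpha A_\beta=0,
\end{equation}
where $G$ is a given vector field that vanishes near $t=0$. The Einstein equations take the Landau--Lifshitz form \cite[\S96]{LL}
\begin{equation}\label{LL}
\pa_\alpha\pa_\beta\big(\gt^{\mu\nu}\gt^{\alpha\beta}-\gt^{\mu\alpha}\gt^{\nu\beta}\big)=16\pi\tau^{\mu\nu}.
\end{equation}
Here $\tau$ is $|g|$ times the sum of the electromagnetic stress tensor and the Landau--Lifshitz pseudotensor. It is quadratic in $\pa\phi$, with coefficients smooth in $H$. The Maxwell equations are $\pa_\alpha(|g|^{-1/2}\gt^{\alpha\beta}\gt^{\mu\nu}F_{\beta\nu})=0$.

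Using the derivatives of \eqref{gauge} in the second order terms, we obtain the reduced system
\begin{equation}\label{red}
\Box\phi=\mathcal DG+S[\phi,G],\qquad
S[\phi,G]=-H^{\alpha\beta}\pa_\alpha\pa_\beta\phi+\cQ_H(\pa\phi,\pa\phi)+H*\pa G .
\end{equation}
The term $(\mathcal DG)^{\mu\nu}=\pa^\mu G^\nu+\pa^\nu G^\mu-m^{\mu\nu}\pa_\alpha G^\alpha$ and the constant coefficient bilinear term $H*\pa G$ occur only in the equation for $H$. The quadratic form $\cQ_H$ depends smoothly on $H$. Its $H$-component is
\[
16\pi\tau^{\mu\nu}-2\pa_\alpha H^{\mu\nu}\pa_\beta H^{\alpha\beta}+\pa_\alpha H^{\mu\alpha}\pa_\beta H^{\nu\beta}+\pa_\beta H^{\mu\alpha}\pa_\alpha H^{\nu\beta}.
\]
At $H=0$, with indices moved by $m$, its $A_\lambda$-component is
\[
-\pa_\lambda H^{\alpha\beta}\pa_\alpha A_\beta-\pa_\alpha H^{\alpha\beta}F_{\beta\lambda}-\tfrac12\pa^\beta(\tr H)F_{\beta\lambda}-\pa^\beta H_\lambda{}^\nu F_{\beta\nu}.
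\]

For the data we take lapse $1$, shift $0$, $A_0=0$ and $A_j=\int_0^1sx^iF_{ij}(sx)\,ds$. The first time derivatives are determined by $k$, $E$ and \eqref{gauge}, and the higher ones by \eqref{red}. By \eqref{env},
\begin{equation}\label{data0}
|\pa^\alpha\phi|\ls\ka(\jx)\jx^{-1/2-|\alpha|}\quad\text{at }t=0,\qquad |\alpha|\le38 .
\end{equation}
The gauge propagates in the standard way \cite{Fr,CB}. The divergence of the reduced Maxwell equation is a linear homogeneous wave equation for $\gt^{\alpha\beta}\pa_\alpha A_\beta$. Once this function vanishes, the Bianchi identity gives such a system for $\pa_\mu H^{\mu\nu}-G^\nu$. The data of both vanish by the constraints. Hence a solution of \eqref{red} satisfies \eqref{gauge} and the EM equations.

The next lemma is the weak null structure of \cite{LR}. We write $\Pi\phi=(\Pi_\om H,\Pi_\om A)$, where $\Pi_\om$ acts on the spatial components and $\om=x/r$.

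\begin{Lem}\label{null}
Let $\nu=\frac12|\Pi\pa_uH|^2+4|\Pi\pa_uA|^2$. If \eqref{gauge} holds, then $S=(\nu\,\ell\otimes\ell,0)+R$, where $R$ is a sum of terms
\begin{equation}\label{R}
c\,h\,\pa\pa\phi,\qquad c\,H\,\pb\pa\phi,\qquad c\,\pa\phi\,\pb\phi,\qquad c\,\pa\phi\,G,\qquad c\,a(H)H\,\pa\phi\,\pa\phi,\qquad H*\pa G,
\end{equation}
with $a$ smooth. Likewise, $16\pi\tau-\nu\,\ell\otimes\ell$ is a sum of such terms.
\end{Lem}

\begin{proof}
The quasilinear term is covered by \eqref{quasi}, and $\cQ_H-\cQ_0$ is cubic. By the formulas above and the formula for the pseudotensor in \cite[\S96]{LL}, both $\cQ_0$ and the quadratic part of $16\pi\tau$ consist of
\begin{equation}\label{exc}
\tfrac12\pa^\mu H^{\alpha\beta}\pa^\nu H_{\alpha\beta}-\tfrac14\pa^\mu\tr H\,\pa^\nu\tr H+4\pa^\mu A^\alpha\pa^\nu A_\alpha
\end{equation}
and of terms in which a derivative index is contracted with the other derivative index or with an index of $H$ or $A$.

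Substitute $\pa=\ell\pa_u+\pb$. Since $\ell$ is null, the terms of the second kind acquire a factor $\pb\phi$, $\ell_\mu\pa_uH^{\mu\nu}$ or $\ell^\mu\pa_uA_\mu$. Expanding in a null frame shows that \eqref{exc} equals $\nu\ell^\mu\ell^\nu$ up to terms with the same factors. Finally, by \eqref{gauge},
\[
\ell_\mu\pa_uH^{\mu\nu}=G^\nu-\pb_\mu H^{\mu\nu},\qquad
\ell^\mu\pa_uA_\mu=-\pb^\mu A_\mu-H^{\alpha\beta}\pa_\alpha A_\beta .\qedhere
\]
\end{proof}

\subsection{Choice of the Gauge Source}

Everything in this subsection is constructed from the data by solving flat wave equations. The constructions lose fewer than $13$ derivatives in total, so all estimates here hold for $n\le25$.

Let $\phi^\lin$ solve $\Box\phi^\lin=0$ with the data of $\phi$, and let $V^\nu=\pa_\mu H^{\lin\,\mu\nu}$. The gauge condition holds for the local solution, with $G=0$ near $t=0$. Therefore $V=0$ and $\pa_tV^\nu=S^{0\nu}=O(\ka^2\jx^{-3})$ at $t=0$, with corresponding bounds for derivatives. Lemma \ref{flat}(a), applied to $Z^I\phi^\lin$, $Z^I\pa\phi^\lin$ and $Z^IV$, gives
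\begin{equation}\label{lin}
|\phi^\lin|_n\ls\ka(T)T^{-1/2},\qquad |\pa\phi^\lin|_n\ls\ka(Q)T^{-1}Q^{-1/2},\qquad |V|_n\ls T^{-1}b .
\end{equation}

For a symmetric tensor $K$ on $\cW$ define, integrating at fixed $(v,\om)$,
\[
\Lambda_uK=K(L,L)\big|_{u=v/4}+\int_u^{v/4}L_\nu\pb_\mu K^{\mu\nu}\,du' .
\]
Since $L_\nu\pa_\mu K^{\mu\nu}=\pa_uK(L,L)+L_\nu\pb_\mu K^{\mu\nu}$ in $\cW$, we have
\begin{equation}\label{Lambda}
K(L,L)=\Lambda_uK-\int_u^{v/4}L_\nu\pa_\mu K^{\mu\nu}\,du' .
\end{equation}
To $K$ we associate the vector field
\[
\xi[K]=\frac14\,\chi\Big(\frac v2,\frac u2\Big)\Big(\int_4^v(\Lambda_0K)(v',\om)\,dv'\Big)\pa_t .
\]
It vanishes near $t=0$. From $(\mathcal D\xi)(L,L)=4L_\nu\pa_v\xi^\nu$ we get
\begin{equation}\label{cancel}
(\mathcal D\xi[K])(L,L)=-\Lambda_0K\qquad\text{on }\{u=0,\ v\ge8\}.
\end{equation}
Also $\pa_\mu(\mathcal D\xi)^{\mu\nu}=\Box\xi^\nu$ for any $\xi$. Since $\xi[K]$ depends on $u$ only through $u/v$, each derivative $\pa$ gains a factor $T^{-1}$ on it.

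{\it First correction.} Let
\[
\xi_1=\xi[H^\lin],\qquad G'=\Box\xi_1,\qquad \phi'=\phi^\lin+(\mathcal D\xi_1,0).
\]
By \eqref{lin}, $|\pa^j\xi_1|_n\ls\ka(T)T^{1/2-j}$ for $j\le3$. We claim that
\begin{equation}\label{back}
\begin{gathered}
|\phi'|_n\ls\ka(T)T^{-1/2},\qquad |\pa\phi'|_n\ls\ka(Q)T^{-1}Q^{-1/2},\qquad |G'|_n+T|\pa G'|_n\ls\ka(T)T^{-3/2},\\
|h'|_n\ls\e^2T^{-1}+\ka(T)QT^{-3/2}\ls\e Q^{1/2}T^{-1},
\end{gathered}
\end{equation}
where $h'=H'(\ell,\ell)$. Only the last line needs proof, and only where $Q\ll T$. There \eqref{Lambda} gives
\[
h'=\big[(\mathcal D\xi_1)(L,L)+\Lambda_uH^\lin\big]-\int_u^{v/4}L_\nu V^\nu\,du' .
\]
The bracket vanishes at $u=0$ by \eqref{cancel}, and its $u$-derivative is $O(\ka(T)T^{-3/2})$ in $|\cdot|_n$. The integral is $O(\e^2T^{-1})$ by \eqref{lin} and \eqref{env}. This proves the claim.

{\it Second correction.} By \eqref{Z}, \eqref{quasi}, \eqref{env} and \eqref{back}, we have $|S[\phi',G']|_n\ls T^{-2}b$. Let $\phi^{(2)}$ solve $\Box\phi^{(2)}=S[\phi',G']$ with zero data. Lemma \ref{flat}(b) yields
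\begin{equation}\label{phi2}
|\phi^{(2)}|_n\ls\e^2T^{-1}\log(2T/Q),\qquad\text{hence}\qquad |\Lambda_0H^{(2)}|_n\ls\e^2v^{-1}.
\end{equation}
So $\xi_2=\xi[H^{(2)}]$ satisfies $|\pa^j\xi_2|_n\ls\e^2T^{-j}\log(2T)$ for $j\le3$. We now fix
\[
\xi=\xi_1+\xi_2,\qquad G=\Box\xi,\qquad \phi^0=\phi^\lin+(\mathcal D\xi,0).
\]
The pair $(\phi^0,G)$ also obeys \eqref{back}. For the last line, note that $(\mathcal D\xi_2)(L,L)$ is $O(\e^2/v)$ at $u=0$ by \eqref{cancel}, and that its $u$-derivative is $O(\e^2T^{-2}\log 2T)$.

The remainder $\phi^1=\phi-\phi^0$ has zero Cauchy data, and
\begin{equation}\label{phi1}
\Box\phi^1=S[\phi,G],\qquad \pa_\mu H^{1\,\mu\nu}=-V^\nu .
\end{equation}

\subsection{Global Existence}

\begin{The}\label{exist}
There is $\e_0>0$ such that for data of size $\e\le\e_0$, the EM equations have a smooth solution on $[0,\infty)\times\R^3$ in the gauge above. It satisfies
\begin{gather}
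|\phi^1|_{12}\ls\e T^{-1+7\ga},\qquad |\phi|_{12}\ls\ka(T)T^{-1/2},\label{e1}\\
|h|_9\ls\e T^{-3/2+15\ga}+\ka(T)QT^{-3/2},\label{e2}\\
|\pa\phi|_9\ls\e T^{-1}Q^{-1/2}(T/Q)^{\ga/2},\qquad |\chi\Pi\pa_u\phi|_9\ls\ka(Q)T^{-1}Q^{-1/2}.\label{e3}
\end{gather}
\end{The}

By \eqref{e2}, $g^{-1}(du,du)=O(r^{-5/4})$ for bounded $u$. Thus $u$ solves the eikonal equation up to an error that is integrable along the cones.

\begin{proof}
Define the weight
\[
w=(2+2t+r)^{-4\ga}\cdot\begin{cases}Q^{1+2\ga},&u\ge0,\\ Q^{-2\ga},&u\le0.\end{cases}
\]
Put $X=|\pa\phi^1|_{16}+Q^{-1}|\phi^1|_{16}$ and $Y=T^{-1}|\phi^1|_{17}$. On a time interval $[0,t_*]$ let
\[
\cE^2=\sup_t\int w|\pa\phi^1|_{16}^2\,dx+\iint w\big(T^{-1}X^2+Q^{-1}Y^2\big)\,dx\,dt .
\]
We use the standard local theory for quasilinear wave systems in weighted Sobolev spaces \cite{CB}. Since $\phi^1$ has zero data and its source is $O(r^{-3})$ for bounded $t$, the quantity $\cE$ is finite, continuous in $t_*$, and $O(\e^2)$ for small $t_*$. The solution continues as long as $\cE\le\e$. So we assume $\cE\le\e$, and prove \eqref{e1}--\eqref{e3} together with $\cE\ls\e^2$.

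\medskip\noindent{\it Step 1: weak decay.}
The Klainerman--Sobolev inequality states that $TQ^{1/2}|\psi|\ls\big\||\psi|_3(t,\cdot)\big\|_{L^2}$. The weight $w$ is comparable to a smooth weight $\tilde w$ with $|\tilde w|_3\ls\tilde w$. Hence $|\pa\phi^1|_{13}\ls\e T^{-1}Q^{-1/2}w^{-1/2}$. Integrating in $r$ from infinity and using \eqref{back}, we get
\[
|\pa\phi|_{13}\ls\e T^{-1+3\ga}Q^{-1/2},\qquad |\phi^1|_{13}+|h|_{13}\ls\e T^{-1+3\ga}Q^{1/2},\qquad |\phi|_{13}\ls\e T^{-1/2+3\ga}.
\]
By \eqref{Z} and \eqref{quasi},
\[
|S|_{12}\ls\big(Q^{-1}|h|_{12}+T^{-1}|H|_{12}+|\pa\phi|_{12}\big)|\pa\phi|_{13}+|H|_{12}|\pa G|_{12}\ls\e^2T^{-2+6\ga}Q^{-1}.
\]
Lemma \ref{flat}(b) gives \eqref{e1}. Consequently
\begin{equation}\label{dphi}
|\pa\phi|_{11}\ls\ka(Q)T^{-1}Q^{-1/2}+\e T^{-1+7\ga}Q^{-1}.
\end{equation}

\medskip\noindent{\it Step 2: the component $h$.}
The difference $\psi=\phi-\phi'=\phi^1+(\mathcal D\xi_2,0)$ satisfies $|\psi|_{12}\ls\e T^{-1+7\ga}$. We write
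\[
H\pa\pa\phi-H'\pa\pa\phi'=(H-H')\pa\pa\phi+H'\pa\pa\psi
\]
and apply \eqref{quasi} and \eqref{back} to the last term. The result is
\begin{align*}
\big|S[\phi,G]-S[\phi',G']\big|_{10}
&\ls|\psi|_{12}\Big(Q^{-1}\big(|\pa\phi|_{11}+|\pa\phi'|_{11}\big)+Q^{-2}|h'|_{10}+T^{-1}Q^{-1}|H'|_{10}\\
&\qquad\qquad+|\pa\phi|_{10}^2+|\pa G|_{10}\Big)+|H'|_{10}|\pa\Box\xi_2|_{10}\\
&\ls\e^2T^{-2+14\ga}Q^{-3/2}.
\end{align*}
By Lemma \ref{flat}(b),
\begin{equation}\label{diff}
|\phi^1-\phi^{(2)}|_{10}\ls\e^2T^{-1+15\ga}Q_+^{-1/2}.
\end{equation}
The tensor $H-\mathcal D\xi=H^\lin+H^1$ is divergence free. So in $\cW$, \eqref{Lambda} gives
\[
h=\big[(\mathcal D\xi)(L,L)+\Lambda_u(H^\lin+H^{(2)})\big]+\Lambda_u(H^1-H^{(2)}).
\]
The bracket is known for all times. It vanishes on $\{u=0,\ v\ge8\}$ by \eqref{cancel}, and its $u$-derivative is $O(\ka(T)T^{-3/2})$. The last term involves the solution at earlier times only. By \eqref{diff} it is $O(\e^2T^{-3/2+15\ga}+\e^2QT^{-2+15\ga})$ in $|\cdot|_9$. This proves \eqref{e2} where $Q\ll T$. Elsewhere \eqref{e2} follows from \eqref{e1}. In particular, $|h|_9\ls\e Q^{1/2}T^{-1}$.

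\medskip\noindent{\it Step 3: sharp decay.}
Insert \eqref{e1}, \eqref{e2} and \eqref{dphi} into \eqref{R}. By \eqref{env} and $22\ga<\frac14$,
\begin{equation}\label{Rbound}
|R|_9\ls\ka(T)\ka(Q)T^{-5/2}Q^{-1/2}+\e^2T^{-5/2+22\ga}Q^{-1}\ls T^{-2}b\,(Q/T)^{1/4}.
\end{equation}
For the Cartesian components we have $4\pa_v\pa_u(r\phi)=r\Box\phi-r^{-1}\triangle_{S^2}\phi$. Both $r\mathcal DG$ and $r^{-1}\triangle_{S^2}\phi$ are $O(\ka(T)T^{-3/2})$. Thus in $\cW$
\begin{equation}\label{transport}
\big|4\pa_v\pa_u(r\phi)-(r\nu\,L\otimes L,0)\big|_9\ls T^{-1}(Q/T)^{1/4}\ka(Q)Q^{-1/2}.
\end{equation}
The projection $\Pi$ commutes with $\pa_u$ and $\pa_v$, and it annihilates $L\otimes L$. The fields $v\pa_v$, $\langle u\rangle\pa_u$ and the rotations commute with $v\pa_v$. So we may apply $\Pi$ and these fields to $v$ times the equation, and integrate in $v$ from the boundary of $\cW$. On that boundary $|\pa_u(r\phi)|_9\ls\ka(Q)Q^{-1/2}$ by \eqref{e1}. This gives the second bound in \eqref{e3}, and with it $|\nu\,\ell\otimes\ell|_9\ls T^{-2}b$.

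Integrating \eqref{transport} without $\Pi$ now loses only a factor $\log(2T/Q)$. This gives the first bound in \eqref{e3}. Outside $\cW$ both bounds follow from \eqref{e1} and \eqref{Z}.

\medskip\noindent{\it Step 4: the energy inequality.}
Let $\gt^{\alpha\beta}\pa_\alpha\pa_\beta\psi=f$, and put $J^\alpha=\gt^{\alpha\beta}\pa_\beta\psi\,\pa_t\psi-\frac12\delta^\alpha_0\gt^{\beta\lambda}\pa_\beta\psi\,\pa_\lambda\psi$. Then $-J^0\approx|\pa\psi|^2$ and
\[
\pa_\alpha(wJ^\alpha)=J^\alpha\pa_\alpha w+w\Big(f\pa_t\psi+G^\beta\pa_\beta\psi\,\pa_t\psi-\tfrac12\pa_tH^{\alpha\beta}\pa_\alpha\psi\,\pa_\beta\psi\Big).
\]
The first factor of $w$ has a timelike gradient, and the second is increasing in $u$. Together with \eqref{Z}, this shows that for $H=0$
\[
J^\alpha\pa_\alpha w\gtrsim w\big(T^{-1}|\pa\psi|^2+Q^{-1}T^{-2}|Z\psi|^2\big).
\]
By $\pa=\ell\pa_u+\pb$, the terms containing $H$ or $G$ are bounded by
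\begin{align*}
&w\big(Q^{-1}|h|+|\pa h|+T^{-1}|H|+|G|\big)|\pa\psi|^2+w\big(Q^{-1}|H|+|\pa H|\big)|\pb\psi||\pa\psi|\\
&\qquad\ls\e w\big(T^{-1}|\pa\psi|^2+T^{-1/2}Q^{-1/2}|\pb\psi||\pa\psi|\big).
\end{align*}
They can therefore be absorbed.

We also need the Hardy inequality
\begin{equation}\label{hardy}
\int\varpi Q^{-2}\psi^2dx\ls\int\varpi|\pa_r\psi|^2dx\qquad\text{for }\varpi=wT^{-1}\text{ and }\varpi=wT^{-1}(T/Q)^\ga .
\end{equation}
For both weights $\pa_r(r^2\varpi/Q)\gtrsim r^2\varpi Q^{-2}$, so \eqref{hardy} follows by integration by parts.

We apply the energy identity and the first case of \eqref{hardy} to $\psi=Z^I\phi^1$ with $|I|\le16$. At $t=0$ we have $|\pa Z^I\phi^1|\ls\e^2\jx^{-2}$, as in the proof of Lemma \ref{flat}(b). So the initial energy is $O(\e^4)$, and
\begin{equation}\label{energy}
\cE^2\ls\e^4+\sum_{|I|\le16}\iint Tw|f_I|^2\,dx\,dt,\qquad f_I=\gt^{\alpha\beta}\pa_\alpha\pa_\beta Z^I\phi^1 .
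\end{equation}

\medskip\noindent{\it Step 5: the top order terms.}
Put $\theta=(T/Q)^{\ga/2}$ and $h^1=H^1(\ell,\ell)$. We claim that
\begin{equation}\label{top}
|f_I|\ls\e T^{-1}X+\e T^{-1/2}Q^{-1/2}Y+\theta\,T^{-1}Q^{-1}\big(\e|h^1|_{16}+\e^2T^{-1}\big).
\end{equation}
Indeed, $f_I$ is a combination of the $Z^JS$ with $|J|\le|I|$, except that the term $H^{\alpha\beta}\pa_\alpha\pa_\beta Z^I\phi^1$ cancels. We use Lemma \ref{null}. In each product, all factors but one carry at most $8$ of the fields $Z$, and we estimate these by \eqref{e1}--\eqref{e3}. For the remaining factor, \eqref{back} gives
\begin{gather*}
|\pa\phi|_{16}\ls X+\e T^{-1}Q^{-1/2},\qquad |\pb\phi|_{16}+|G|_{16}\ls Y+\e T^{-3/2},\\
|H|_{16}\ls QX+\e T^{-1/2},\qquad |h|_{16}\ls|h^1|_{16}+\e Q^{1/2}T^{-1}.
\end{gather*}
The contributions are bounded as follows.
\begin{itemize}
\item The term $\nu\,\ell\otimes\ell$ gives $\e T^{-1}Q^{-1/2}|\pa\phi|_{16}$, by the second bound in \eqref{e3}.
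\item The terms $\pa\phi\,\pb\phi$ and $\pa\phi\,G$ give $\e T^{-3/2}|\pa\phi|_{16}+\e\theta T^{-1}Q^{-1/2}(Y+\e T^{-3/2})$.
\item The cubic terms and $H*\pa G$ give $\e\theta T^{-3/2}Q^{-1/2}|\pa\phi|_{16}+\e\theta^2T^{-2}Q^{-1}|H|_{16}$.
\item The term $h\,\pa\pa\phi$ gives $\e T^{-1}Q^{-1/2}(X+\e T^{-1}Q^{-1/2})+\e\theta T^{-1}Q^{-3/2}|h|_{16}$.
\item The term $H\,\pb\pa\phi$ gives $\e T^{-3/2}(X+\e T^{-1}Q^{-1/2})+\e\theta T^{-2}Q^{-1/2}|H|_{16}$.
\end{itemize}
In the last two cases, at most $15$ fields fall on the second derivatives of $\phi^1$, because of the cancellation. So \eqref{Z} applies without loss, and $[Z,\pb]=T^{-1}\sum cZ$ handles the commutators with $\pb$. Each listed expression is bounded by the right side of \eqref{top}.

Now let $\varpi=wT^{-1}\theta^2$. Then $\varpi\le w/Q$, and
\[
\iint\varpi T^{-2}Q^{-2}\,dx\,dt\ls\int_1^\infty T^{-1-3\ga}\,T^{\ga}\,dT<\infty .
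\]
The divergence condition in \eqref{phi1} and the bound \eqref{lin} give $|\pa h^1|_{16}\ls Y+\e^2T^{-1}Q^{-1}$. By the second case of \eqref{hardy},
\[
\iint\varpi Q^{-2}|h^1|_{16}^2\,dx\,dt\ls\cE^2+\e^4 .
\]
Inserting \eqref{top} into \eqref{energy}, we conclude that $\cE^2\ls\e^4+\e^2\cE^2$. Thus $\cE\ls\e^2$, which closes the continuity argument.
\end{proof}

\section{Null Asymptotics}

From now on $(g,F)$ is the solution of Theorem \ref{exist}. Limits are taken as $r\to\infty$ with $(u,\om)$ fixed. The null frame is adapted to the spheres of constant $(t,r)$. It differs from the Minkowskian frame, in which $e_3=-2\pa_u$, by $O(|H|)$.

\subsection{Asymptotic Behavior and Radiated Energy}

\begin{The}\label{limits}
The limits $A_W$ and $A_F$ exist, and \eqref{XiSigma} has a solution $\Xi$. We have $|\Xi|+|A_F|\ls\ka(Q)Q^{-1/2}$, so that $\cF\ls\e^2$. All energy and momentum is radiated:
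\begin{equation}\label{mass}
M=\frac1{8\pi}\int_{S^2}\cF\,d\om,\qquad P=\frac1{8\pi}\int_{S^2}\cF\,\om\,d\om .
\end{equation}
\end{The}

\begin{proof}
Integrating the projection of \eqref{transport} to $v=\infty$ shows that the limits
\begin{equation}\label{defXi}
\Xi=-\tfrac12\lim r\,\pa_u\Pi H,\qquad A_F=2\lim r\,\pa_u\Pi A
\end{equation}
exist and obey the stated bound. In $\cW$ the error of convergence is $O(\ka(Q)Q^{-1/2}(Q/T)^{1/4})$, and the same holds after applying $Q\pa_u$.

We identify these limits. For bounded $u$, Theorem \ref{exist} shows that $|\pb\phi|$, $|\pb\pa\phi|$, $|\pa\phi|^2$ and $|H|(|\pa\phi|+|\pa\pa\phi|)$ are $o(r^{-1})$. Hence
\[
\underline\alpha(F)=2\pa_u\Pi A+o(r^{-1}),\qquad R(e_A,e_3,e_B,e_3)=-2\pa_u^2g_{AB}+o(r^{-1}).
\]
The trace-free part of the last tensor is $\underline\alpha(W)$. Since $g=m-H+\frac12(\tr H)m+O(H^2)$, we obtain $r\underline\alpha(W)\to-4\pa_u\Xi$. So \eqref{defXi} agrees with the definitions in the introduction.

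Put $\nu_\infty=\lim r^2\nu=2|\Xi|^2+|A_F|^2$. Then $\nu_\infty\ls b$ and $\int\nu_\infty\,du=2\cF$. Lemma \ref{null}, the bound \eqref{Rbound} and the rate of convergence above give
\begin{equation}\label{source}
S^{\mu\nu}=r^{-2}\nu_\infty\ell^\mu\ell^\nu+O\big(T^{-2}b\,(Q/T)^{1/4}\big).
\end{equation}
The same expansion holds for $16\pi\tau^{\mu\nu}$.

By \eqref{LL}, $\pa_\mu\tau^{\mu\nu}=0$. For bounded $t$ we have $\tau=O(r^{-3})$, so $\int\tau^{0\nu}dx$ is constant. At $t=0$, \eqref{LL} turns this integral into the ADM flux integral, because the quadratic terms are $o(r^{-2})$. Its value is therefore $(M,P)$. As $t\to\infty$, dominated convergence in \eqref{source} gives the value $\frac1{16\pi}\iint\nu_\infty L^\nu\,du\,d\om$. This is \eqref{mass}.
\end{proof}

\subsection{Permanent Displacement Formula}

\begin{The}\label{main}
For every finite energy initial data set of size at most $\e_0$,
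\[
\Sigma(u_2)-\Sigma(u_1)-\cO(u_1,u_2)\longrightarrow\cN
\]
uniformly on $S^2$, as $u_1\to-\infty$ and $u_2\to+\infty$ independently. Moreover, $\cN$ satisfies on $S^2$
\begin{equation}\label{hodge}
\dv\cN=\nabla\Phi,\qquad \triangle\Phi=\cF-\bar\cF-6P\cdot\om .
\end{equation}
\end{The}

\begin{proof}
Since $r\,\pa\mathcal D\xi\to0$, the decomposition $H=H^\lin+\mathcal D\xi+H^1$ in \eqref{defXi} gives $\Xi=\Xi^\lin+\Xi^1$. We integrate the two parts separately.

\medskip\noindent{\it The linear part.}
Let $\cR f(u,\om)$ be the integral of $f$ over the plane $x\cdot\om=u$. We apply Kirchhoff's formula to $\pa_tH^\lin$, whose data are $(\pa_tH,\triangle H)|_{t=0}$. As $r\to\infty$ the spheres of integration converge to this plane, and their outer normals converge to $-\om$. By \eqref{data0} we may pass to the limit, and we get
\[
\lim r\,\pa_tH^\lin=\frac1{4\pi}\cR\big(\triangle H-\pa_\om\pa_tH\big)\big|_{t=0}
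=\frac1{4\pi}\cR\big(\pa_\om^2H-\pa_\om\pa_tH\big)\big|_{t=0}.
\]
Since $\pa_t=\pa_v-\pa_u$ and $r\pa_vH^\lin\to0$, the projection of this limit is $2\Xi^\lin$.

At $t=0$ we have $\gt^{ij}=\sqrt{\det\bar g}\,\bar g^{ij}$ and $\pa_t\bar g=-2k$, and $\Pi_\om$ annihilates multiples of $\delta$. Therefore
\[
\Pi_\om(\pa_\om H-\pa_tH)=-\Pi_\om(\pa_\om\bar g+2k)+q,\qquad |q|+\jx|\pa q|\ls\ka^2\jx^{-2}.
\]
It follows that
\[
-\int_{u_1}^{u_2}\Xi^\lin du=\cO(u_1,u_2)-\frac1{8\pi}\big[\cR q\big]_{u_1}^{u_2}.
\]
The last term tends to zero, because $|\cR q(u,\om)|\ls\int_{|u|}^\infty b\,du'$.

\medskip\noindent{\it The nonlinear part.}
By \eqref{phi1}, $H^1$ is the retarded integral of $S$, extended by zero to $t<0$. We parametrize the backward light cone of $(t,r\om)$ by $u'>u$ and $\sigma\in S^2$. Its points are $(\rho-u',\rho\sigma)$, where
\[
d=u'-u,\qquad \mu=\sigma\cdot\om,\qquad e=1-\mu+\frac dr,\qquad \rho=\frac de\Big(1+\frac d{2r}\Big).
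\]
At such a point $y=\rho\sigma$ we have $|x-y|\,\pa_\rho(\rho+|x-y|)=re$. Thus the retarded integral becomes
\begin{equation}\label{ret}
r\,\Pi_\om H^1=-\frac1{4\pi}\int_u^\infty\!\!\int_{S^2}\frac{\rho^2\,\Pi_\om S(\rho-u',\rho\sigma)}{e}\,d\sigma\,du' .
\end{equation}

Insert \eqref{source}. Since $|\Pi_\om(\sigma\otimes\sigma)|\le1-\mu^2\le2e$, the main term of the integrand is $O(b(u'))$. At the source point $T\ge\rho\ge d/e$. So, with $Q'=1+|u'|$, the error term of the integrand is bounded by a constant times
\[
b(u')\,(Q'/d)^{1/4}(1-\mu)^{-3/4}.
\]
Both majorants are integrable and independent of $r$. Hence \eqref{ret} has a limit $\Psi(u,\om)$ as $r\to\infty$, and
\begin{equation}\label{Psi}
\Psi=-\frac1{4\pi}\int_u^\infty\!\!\int_{S^2}\chi^2\,\nu_\infty(u',\sigma)\frac{\Pi_\om(\sigma\otimes\sigma)}{1-\mu}\,d\sigma\,du'
+O\Big(\int_u^\infty b(u')\Big(\frac{Q'}{u'-u}\Big)^{1/4}du'\Big).
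\end{equation}
Here $\chi$ is evaluated at the point with $\rho=d/(1-\mu)\ge d/2$.

The error in \eqref{Psi} tends to zero as $|u|\to\infty$. Indeed, the range $d\le|u|/2$ contributes $O(\ka(|u|)^2)$. In the remaining range $Q'/d\ls1$, and dominated convergence applies.

The main term tends to zero as $u\to+\infty$. For fixed $u'$ and sufficiently negative $u$ we have $\chi=1$, for all $\sigma$ and $\om$. So the main term tends to $-2\cN$ as $u\to-\infty$. Both limits are uniform in $\om$.

Finally, $r\pa_u\Pi H^1$ is bounded for bounded $u$. Integrating it at fixed $v$ and letting $v\to\infty$ gives
\[
-\int_{u_1}^{u_2}\Xi^1du=\tfrac12\big(\Psi(u_2)-\Psi(u_1)\big)\longrightarrow\cN .
\]
Adding the two parts proves the first assertion.

\medskip\noindent{\it The Hodge system.}
Regard $\mu=\sigma\cdot\om$ as a function of $\om\in S^2$. Its Hessian is pure trace. So the trace-free Hessian of $K=(1-\mu)\log(1-\mu)$ is $\Pi_\om(\sigma\otimes\sigma)/(1-\mu)$. On the unit sphere, the divergence of the trace-free Hessian of a function $K$ is $\frac12\nabla(\triangle+2)K$. In our case
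\[
(\triangle+2)K=1+3\mu+2\log(1-\mu).
\]
Thus $\dv\cN=\nabla\Phi$ with
\[
\Phi=\frac1{8\pi}\int_{S^2}\cF(\sigma)\big(1+3\mu+2\log(1-\mu)\big)\,d\sigma .
\]
Now use $\triangle\mu=-2\mu$, $\triangle\log(1-\mu)=4\pi\delta_\sigma-1$ and \eqref{mass}. This gives \eqref{hodge}.
\end{proof}

\subsection{Comparison with the Strongly Asymptotically Flat Case}

Let $\hat g$ be the trace-free part of $\bar g$ with respect to $\delta$, and let
\[
\lambda(\rho)=\rho^2\sup_{|x|=\rho}\big(|\pa\hat g|+|k|\big).
\]
The data \eqref{saf} have $\lambda=o(\rho^{-1/2})$.

\begin{The}\label{dini}
In the setting of Theorem \ref{main}, suppose that $\int_1^\infty\lambda(\rho)\,d\rho/\rho<\infty$. Then $\Sigma^+$ and $\Sigma^-$ exist, $\Sigma^+-\Sigma^-=\cN$, and \eqref{bcy} holds.
\end{The}

\begin{proof}
We have $\Pi_\om\bar g=\Pi_\om\hat g$. Hence $8\pi\cO(u_1,u_2)=[\cR\Pi_\om(\pa_\om\hat g+2k)]_{u_1}^{u_2}$. The plane integral at $u$ is $O(\int_{|u|}^\infty\lambda\,d\rho/\rho)$, so $\cO\to0$. Since $u_1$ and $u_2$ are independent in Theorem \ref{main}, both limits $\Sigma^\pm$ exist and their difference is $\cN$. The flux integral for $P$ over $|x|=\rho$ is $O(\lambda(\rho))$, and $\liminf\lambda=0$. So $P=0$, and \eqref{hodge} reduces to \eqref{bcy}.
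\end{proof}

The next theorem shows that boundedness of $\lambda$ is not enough. We view a symmetric traceless $2$-tensor $\Theta$ on $S^2$ as a matrix valued function with $\Theta(\om)\om=0$. We call it even if $\Theta(-\om)=\Theta(\om)$.

\begin{The}\label{examples}
Let $\Theta$ be any smooth symmetric traceless $2$-tensor on $S^2$, and let $\frac12<p\le1$. There are vacuum data of arbitrarily small size $\e$, with $\bar g-\delta=O(r^{-p})$ and $|\pa\bar g|+|k|=O(r^{-1-p})$, that have the following properties.

(a) If $p=1$, then $\Sigma^\pm$ exist and $\Sigma^+-\Sigma^-=\Theta+\cN$, where $|\cN|\ls\e^2$. If $\Theta$ is even, then $k=0$ and $\bar g=\delta+l+O(r^{-7/4})$ with $l$ homogeneous of degree $-1$.

(b) If $p<1$, then as $U\to\infty$
\[
\Sigma(U)-\Sigma(-U)=\frac{2\,\Gamma(p)\cos(\pi p/2)}{\pi(1-p)}\,U^{1-p}\,\Theta+O(1).
\]
\end{The}

\begin{proof}
Split $\Theta=\Theta_e+\Theta_o$ into its even and odd parts. Let $\eta\in C_c^\infty([0,\infty))$ equal $1$ near $0$, and let $R_0$ be large. Define real tensors $g^\circ$ and $k^\circ$ by their Fourier transforms
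\[
\widehat{g^\circ}(\zeta)=-8\pi|\zeta|^{p-3}\eta(R_0|\zeta|)\,\Theta_e(\zeta/|\zeta|),\qquad
\widehat{k^\circ}(\zeta)=-4\pi i\,|\zeta|^{p-2}\eta(R_0|\zeta|)\,\Theta_o(\zeta/|\zeta|).
\]
They are smooth, trace free and divergence free, so they solve the linearized constraints. They satisfy
\[
|\pa^\alpha g^\circ|\le C_{\alpha,\Theta}(R_0+r)^{-p-|\alpha|},\qquad |\pa^\alpha k^\circ|\le C_{\alpha,\Theta}(R_0+r)^{-1-p-|\alpha|}.
\]

Fix $s\in(\frac12,p)$, with $s=\frac78$ if $p=1$. We solve the vacuum constraints in the form
\[
\bar g=\delta+g^\circ+f\delta,\qquad k=k^\circ+\mathbb L\mathsf X,
\]
where $\mathbb L$ is the flat conformal Killing operator. We seek $(f,\mathsf X)$ in the weighted H\"older space $C^{43,1/2}_{-s}$ of fields decaying like $r^{-s}$.

At the trivial data, the linearization in $(f,\mathsf X)$ is $(-2\triangle f,\dv\mathbb L\mathsf X)$. This operator is elliptic with constant coefficients, and its fundamental solution is homogeneous of degree $-1$. It is therefore an isomorphism $C^{43,1/2}_{-s}\to C^{41,1/2}_{-s-2}$ for $0<s<1$. The norm of $(g^\circ,k^\circ)$ in the spaces with weights $-s$ and $-s-1$ is $O(R_0^{s-p})$. The implicit function theorem gives a solution for large $R_0$, and it is smooth by elliptic regularity. Since $s>\frac12$, its size in the sense of Definition \ref{data} tends to zero as $R_0\to\infty$.

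The expressions $\triangle f$ and $\dv\mathbb L\mathsf X$ equal quadratic terms of order $O(r^{-2-2s})$. Hence $f={\rm const}/r+O(r^{-2s})$ and $\mathsf X=O(r^{-1})$, with corresponding bounds for derivatives. If $\Theta_o=0$, then $\mathsf X=0$ by uniqueness. For $p=1$, $g^\circ$ is homogeneous of degree $-1$ up to a rapidly decaying term. This proves the statements about the data.

The term $f\delta$ does not contribute to $\cO$. Neither does $\mathbb L\mathsf X$, because $\Pi_\om\mathbb L\mathsf X$ consists of derivatives tangent to the planes $x\cdot\om={\rm const}$. We apply the Fourier slice theorem to the dyadic frequency pieces of $g^\circ$ and $k^\circ$, and sum by dominated convergence. The result is
\[
\cO(u_1,u_2)=\Theta\int_{u_1}^{u_2}j(u)\,du,\qquad j(u)=\frac1{2\pi}\int_\R e^{iuy}|y|^{p-1}\eta(R_0|y|)\,dy .
\]
For $p=1$, $j$ is a Schwartz function with integral $1$. For $p<1$, it equals $\pi^{-1}\Gamma(p)\cos(\pi p/2)|u|^{-p}$ up to a term that decays rapidly at infinity. Theorem \ref{main} now gives (a) and (b).
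\end{proof}

By \eqref{hodge}, $\operatorname{curl}\dv\cN=0$. So in (a) the magnetic part of the memory is exactly the magnetic part of $\Theta$, and it can be prescribed freely. For example, let $\Theta$ be the Hodge dual of the trace-free Hessian of a spherical harmonic of degree $3$. This tensor is even and purely magnetic.

The resulting data have the asymptotic form called (B2) in \cite{B18}, where it is asserted that no magnetic memory occurs in that class. The example shows that this assertion needs a hypothesis beyond the fall-off of the data. Our data are time symmetric, and so they contain incoming radiation. They are nonlinear counterparts of the source-free linearized waves with magnetic memory of M\"adler and Winicour \cite{MW}. An example in linearized gravity with matter is given in \cite{SW}.

\section{Wave Experiments}

We close by interpreting the results in the leading order approximation of \cite{Chr,BCY}. Consider a detector at large distance $r$ in the direction $\om$. It consists of uncharged test masses with small initial separation $d$ in the plane $\om^\perp$. By the proof of Theorem \ref{limits}, the tidal field in this plane is $A_W/(4r)+o(r^{-1})$. The Ricci curvature of the electromagnetic field is $o(r^{-1})$, so it exerts no tidal force at this order.

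To leading order the Jacobi equation is $\ddot x=-\frac1{4r}A_W\,d$. For masses at rest in the remote past, \eqref{XiSigma} gives $\dot x=-\frac1r\Xi\,d$. Since $\Xi\to0$, the masses come to rest again. Time runs from $u_2$ to $u_1<u_2$, and the displacement over this interval is
\[
\triangle x=\frac1r\big(\Sigma(u_2)-\Sigma(u_1)\big)d=\frac1r\big(\cO(u_1,u_2)+\cN+o(1)\big)d .
\]
The first term is fixed linearly by the initial data. It can vanish in the limit, converge to a tensor of either parity, or grow without bound. The second term is always finite and of electric parity. It contains the entire nonlinear effect, and gravitational and electromagnetic radiation contribute to it in the same way, through the energy they carry to null infinity.

\begin{thebibliography}{99}\small
\bibitem{B10} L. Bieri, An extension of the stability theorem of the Minkowski space in general relativity, J. Differential Geom. 86 (2010).
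\bibitem{B18} L. Bieri, Answering the parity question for gravitational wave memory, Phys. Rev. D 98 (2018), 124038.
\bibitem{B20} L. Bieri, New structures in gravitational radiation, arXiv:2010.07418.
\bibitem{BCY} L. Bieri, P. Chen, S.-T. Yau, Null asymptotics of solutions of the Einstein--Maxwell equations in general relativity and gravitational radiation, Adv. Theor. Math. Phys. 15 (2011), 1085--1113.
\bibitem{BG} L. Bieri, D. Garfinkle, Perturbative and gauge invariant treatment of gravitational wave memory, Phys. Rev. D 89 (2014), 084039.
\bibitem{CB} Y. Choquet-Bruhat, General Relativity and the Einstein Equations, Oxford University Press, 2009.
\bibitem{Chr} D. Christodoulou, Nonlinear nature of gravitation and gravitational-wave experiments, Phys. Rev. Lett. 67 (1991), 1486.
\bibitem{CK} D. Christodoulou, S. Klainerman, The Global Nonlinear Stability of the Minkowski Space, Princeton University Press, 1993.
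\bibitem{Fr} H. Friedrich, On the hyperbolicity of Einstein's and other gauge field equations, Comm. Math. Phys. 100 (1985).
\bibitem{KL} C. Kauffman, H. Lindblad, Global stability of Minkowski space for the Einstein--Maxwell--Klein--Gordon system in generalized wave coordinates, Ann. Henri Poincar\'e 24 (2023).
\bibitem{LL} L. D. Landau, E. M. Lifshitz, The Classical Theory of Fields, 4th ed., Pergamon, 1975.
\bibitem{LM} P. G. LeFloch, Y. Ma, Nonlinear stability of self-gravitating massive fields, Ann. PDE 10 (2024).
\bibitem{Li} H. Lindblad, On the asymptotic behavior of solutions to the Einstein vacuum equations in wave coordinates, Comm. Math. Phys. 353 (2017).
\bibitem{LR} H. Lindblad, I. Rodnianski, The global stability of Minkowski space-time in harmonic gauge, Ann. of Math. 171 (2010).
\bibitem{Lo} J. Loizelet, Solutions globales des \'equations d'Einstein--Maxwell, Ann. Fac. Sci. Toulouse Math. 18 (2009).
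\bibitem{LOW} J. Luk, S.-J. Oh, C. Warnick, Stability of the Minkowski spacetime in Newman--Unti gauge, arXiv:2606.31090.
\bibitem{MW} T. M\"adler, J. Winicour, The sky pattern of the linearized gravitational memory effect, arXiv:1605.01273.
\bibitem{SW} G. Satishchandran, R. M. Wald, The asymptotic behavior of massless fields and the memory effect, arXiv:1901.05942.
\bibitem{Sh} D. Shen, Global stability of Minkowski spacetime with minimal decay, arXiv:2310.07483; Global stability of Minkowski spacetime with borderline decay, arXiv:2611.36865.
\bibitem{Sp} J. Speck, The global stability of the Minkowski spacetime solution to the Einstein-nonlinear system in wave coordinates, Anal. PDE 7 (2014).
\bibitem{Th} K. S. Thorne, Gravitational-wave bursts with memory: the Christodoulou effect, Phys. Rev. D 45 (1992), 520.
\bibitem{WW} A. G. Wiseman, C. M. Will, Christodoulou's nonlinear gravitational-wave memory: evaluation in the quadrupole approximation, Phys. Rev. D 44 (1991), R2945.
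\bibitem{Z} N. Zipser, Solutions of the Einstein--Maxwell equations, Part II of: L. Bieri, N. Zipser, Extensions of the Stability Theorem of the Minkowski Space in General Relativity, AMS/IP Stud. Adv. Math. 45, 2009.
\end{thebibliography}

\end{document}
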